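\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\PH}{P_H^{\rho\ot\theta}}

\begin{document}

\title{Genus bounds for twisted quantum invariants from band generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\'opez Neumann and van der Veen proved that the knot polynomials obtained from the twisted Drinfeld double of a finite dimensional $\N^m$-graded Hopf algebra $H$ have degree at most $2g(K)\cdot d(H)$, where $g(K)$ is the Seifert genus and $d(H)$ is the top degree of $H$. We give a short new proof. One use of the pentagon identity shows that a band generator of the braid group depends on the variables only through a single copy of the grading operator. The bound follows by writing the knot as the boundary of a braided surface and closing the braid once on each side.
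\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The degree of the Alexander polynomial of a knot is at most twice its Seifert genus. In \cite{LNV}, L\'opez Neumann and van der Veen extended this inequality to a large family of non-semisimple quantum invariants. Their input is a finite dimensional graded Hopf algebra $H$, together with a representation $\rho$ of the knot group by automorphisms of $H$. Turaev's invariants of $G$-tangles \cite{Turaev}, applied to Virelizier's twisted Drinfeld double \cite{Virelizier}, turn these data into a Laurent polynomial $\PH(K)$ \cite{LN,LNV}.

The proof in \cite{LNV} follows an idea of Habiro \cite{Habiro} and views a Seifert surface as a thickened tangle. One has to determine how the twisted universal invariant changes when strands are composed, doubled and reversed. One then follows a filtration of the twisted double through the resulting products, coproducts and antipodes.

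The purpose of this paper is to give a proof that needs none of these steps. We work with braids, so that all crossing strands point upwards. The main computation takes four lines and involves only the Hopf algebra $H^*$.

\subsection{Main theorem}
Let $H=\bigoplus_{I\in\N^m}H_I$ be a finite dimensional $\N^m$-graded Hopf algebra over a field $\kk$, possibly a super Hopf algebra. We keep the hypotheses under which $\PH(K)\in\kk[t_1^{\pm1},\dots,t_m^{\pm1}]$ is defined; they are recalled in Section \ref{sect: Hopf}. Let $\ell\in\N^m$ be the degree of a nonzero left cointegral of $H$, and let $\Aut^0_{\N^m}(H)$ be the group of degree-preserving Hopf automorphisms fixing that cointegral.

We write $t^J=t_1^{J_1}\cdots t_m^{J_m}$ and compare exponent vectors coordinatewise. The \emph{degree} of a Laurent polynomial is the largest total degree of its monomials minus the smallest. The number $d(H)$ is the largest value of $I_1+\dots+I_m$ with $H_I\neq0$.

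\begin{Theorem}[Genus bound]\label{Thm: main}
Let $K\subset S^3$ be an oriented knot and $\rho:\pi_1(S^3\setminus K)\to\Aut^0_{\N^m}(H)$ a homomorphism. Every monomial $t^J$ of $\PH(K)$ satisfies
\[
-g(K)\,\ell\ \leq\ J\ \leq\ g(K)\,\ell .
\]
In particular,
\[
\deg\,\PH(K)\leq 2g(K)\cdot d(H).
\]
\end{Theorem}

The last inequality is \cite[Theorem 1]{LNV}. The idea of the proof is as follows. A Seifert surface of genus $g$ can be built from $n$ parallel disks and $k=2g+n-1$ half-twisted bands, so that its boundary is a closed $n$-braid. After framing normalization, each band contributes an exponent between $-\ell/2$ and $\ell/2$, however many strands it passes over. Closing the braid on the right shifts all exponents by $-(n-1)\ell/2$, which gives the upper bound. Closing it on the left shifts them by $(n-1)\ell/2$, which gives the lower bound.

\subsection{Special cases}
For an exterior algebra on $n$ generators, $\PH(K)$ is an $SL(n,\C)$-twisted Reidemeister torsion \cite{LN}, and Theorem \ref{Thm: main} is an instance of the bound of Friedl and Kim \cite{FK}. For the Borel part of restricted quantum $\mathfrak{sl}_2$ at a $2p$-th root of unity and trivial $\rho$, it is the ADO invariant \cite[Theorem 2]{LNV}, and the bound is $2g(K)(p-1)$. We do not use these identifications.

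\subsection{Related results}
Genus bounds have since been proved for the Links--Gould invariant \cite{KT}, for unrolled quantum groups \cite{LNV2} (in each variable separately) and for Lie superalgebras of type I \cite{GLN}. These proofs also start from a thickened tangle. They color it with a module $V\ot V^*$, and the two latter control the action on this module by PBW bases. For surfaces produced by Seifert's algorithm, a different approach to the Links--Gould bound is given in \cite{CHKT}.

Several of our ingredients are known. Braided Seifert surfaces are due to Rudolph \cite{Rudolph1,Rudolph2}, and their bands are the generators of Birman, Ko and Lee \cite{BKL}. Counting bands against disks is in the spirit of Morton's count of crossings against Seifert circles \cite{Morton}. Ito and Wiest \cite{IW} and Ito \cite{Ito} relate band generators to degrees in the Lawrence and quantum $\mathfrak{sl}_2$ representations, by topological methods. Our crossing operator is of the kind that Garoufalidis and Kashaev \cite{GK} attach to a Hopf algebra with an automorphism. Its factorization into solutions of the pentagon identity is a version of Kashaev's factorization of the $R$-matrix of a double \cite{Kashaev}. The two closures of a braid are also compared in \cite{GLN}, to prove a symmetry property. To our knowledge, the band formula of Proposition \ref{prop: band} and the resulting proof of the genus bound are new.

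\subsection{Plan of the paper}
Section \ref{sect: Hopf} fixes the algebraic notation. Section \ref{sect: invariants} recalls the definition of $\PH(K)$ and rewrites it for closed braids. Theorem \ref{Thm: main} is proved in Section \ref{sect: proof}.

\section{Hopf algebra preliminaries}\label{sect: Hopf}

\subsection{Graded Hopf algebras}
As in \cite{LNV}, the field $\kk$ is algebraically closed of characteristic zero. Let $A=H^*$ be the dual Hopf algebra, and let $(h_i)$, $(h^i)$ be dual bases of $H$ and $A$. We use Sweedler's notation. A left cointegral $\Lambda\neq0$ of $H$ is unique up to a scalar, hence homogeneous, and $\ell$ denotes its degree.

\begin{lemma}\label{lemma: top}
If $H_I\neq0$ then $0\leq I\leq\ell$. Hence $d(H)=\ell_1+\dots+\ell_m$.
\end{lemma}

\begin{proof}
By the Larson--Sweedler theorem, the map $A\to H$, $p\mapsto(p\ot\id)\Delta(\Lambda)$, is bijective (\cite{LS}; see \cite{Takeuchi} for the super case). Its image lies in degrees $\leq\ell$, since $\Delta$ preserves the degree.
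\end{proof}

From now on we extend scalars to $\kk[t_1^{\pm1/2},\dots,t_m^{\pm1/2}]$ without changing notation. A linear map is called \emph{constant} if it is defined over $\kk$. Let $\theta$ be the Hopf automorphism of $H$ that multiplies $H_I$ by $t^I$. It commutes with $G=\Aut^0_{\N^m}(H)$.

An automorphism $\alpha$ of $H$ acts on $A$ by the Hopf automorphism $\alpha(p)=p\circ\alpha^{-1}$. By Lemma \ref{lemma: top}, $\theta$ is diagonal in a homogeneous $\kk$-basis of $A$, and
\begin{equation}\label{eq: theta}
\text{its eigenvalues on $A$ have the form $t^{-I}$ with $0\leq I\leq\ell$.}
\end{equation}

\subsection{Twisted Drinfeld doubles}
We follow the conventions of \cite{LNV}. For $\alpha\in G\theta$, the algebra $D_\alpha$ is $A\ot H$ with the product
\[
(p\ot a)(q\ot b)=\langle a_{(1)},q_{(3)}\rangle\,\langle S^{-1}\alpha^{-1}(a_{(3)}),q_{(1)}\rangle\; p\,q_{(2)}\ot a_{(2)}b .
\]
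It contains $A$ and $H$ as subalgebras. The formula $\varphi_\gamma(p\ot a)=\gamma(p)\ot\gamma(a)$ defines an isomorphism $\varphi_\gamma:D_\alpha\to D_{\gamma\alpha\gamma^{-1}}$. We put $\epsilon(p\ot a)=\epsilon_A(p)\epsilon_H(a)$.

The definition of $\PH$ assumes that the Drinfeld double of $H$ is ribbon. Its pivot then has the form $\kappa=\chi\ot c$, for group-likes $\chi\in A$ and $c\in H$, and the automorphisms in use are required to fix $\chi$ and $c$ \cite[\S2.4]{LNV}.

The $D_\alpha$-module induced from the trivial $H$-module is $A$, with the action
\begin{equation}\label{eq: action}
(p\ot a)\cdot x=\big\langle a,\;x_{(3)}\,\alpha(S^{-1}x_{(1)})\big\rangle\; p\,x_{(2)} .
\end{equation}
In particular, $A\subset D_\alpha$ acts by left multiplication. For $z\in D_\alpha$, formula \eqref{eq: action} gives
\begin{equation}\label{eq: equivariance}
\gamma(z\cdot x)=\varphi_\gamma(z)\cdot\gamma(x),\qquad \epsilon(z)=\epsilon_A(z\cdot1).
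\end{equation}
The equation $\Delta(c)=c\ot c$ forces $c$ to have degree zero, so $\alpha(c)=c$ for every $\alpha$ in use. Thus $\kappa$ acts on $A$ by an invertible constant operator that does not depend on $\alpha$.

\subsection{The super algebra case}
If $H$ is a super Hopf algebra, all formulas are read in the symmetric category of super vector spaces, as in \cite{LN,LNV}. The flip $\tau$ and every permutation of factors then carry Koszul signs, and traces are supertraces. The operator identities below use only the Hopf axioms and the duality between $H$ and $A$, so they hold unchanged.

\section{Twisted quantum invariants of closed braids}\label{sect: invariants}

\subsection{Knot polynomials}
Open $K$ to a long knot running from bottom to top, and take a diagram in which both strands point upwards at each crossing. Label each edge by $\rho(\mu)\theta\in G\theta$, where $\mu$ is its Wirtinger meridian. Place \emph{beads} on the diagram as follows.
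\begin{itemize}
\item At a positive crossing whose overstrand has label $\alpha$, put the two factors of $\sum_i\alpha(h_i)\ot h^i$ on the overstrand and the understrand respectively. The understrand then meets a bead $\varphi_\alpha$.
\item A negative crossing carries the inverse. The understrand first meets $\varphi_\alpha^{-1}$, and then the strands receive the factors of $(\sum_i\alpha(h_i)\ot h^i)^{-1}$.
\item A cap running from left to right carries $t^{-\ell/2}\kappa$. A cup running from left to right carries $t^{\ell/2}\kappa^{-1}$. Other caps and cups carry nothing.
\end{itemize}
Slide all algebra elements to the end of the knot, applying each $\varphi_\gamma$ that they pass, and multiply them from right to left in the order in which they occur. Call the result $Z$. If the diagram has writhe $w$, then
\begin{equation}\label{eq: def}
\PH(K)=t^{w\ell/2}\,\epsilon(Z).
\end{equation}
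This depends only on $K$ and the conjugacy class of $\rho$ (\cite{LN}; see \cite[\S3.5]{LNV}). The fact that the invariant is well defined is the only result about it that we use.

\subsection{The operator of a crossing}
Attach a copy of $A$ to each strand. Let algebra elements act by \eqref{eq: action} and let $\varphi_\gamma$ act as $\gamma$. The beads of a labelled $n$-braid diagram, together with a flip $\tau$ at each crossing, then compose to an endomorphism of $A^{\ot n}$. We call it the \emph{operator} of the diagram.

For $r\geq0$, make $W=A^{\ot r}$ into an $A$-module by
\[
p\,(u_1\ot\dots\ot u_r)=p_{(r)}u_1\ot\dots\ot p_{(1)}u_r ,
\]
and let automorphisms act on all of its factors. Define constant operators on $A\ot W$ by
\[
M(x\ot u)=x_{(1)}\ot x_{(2)}u,\qquad N(x\ot u)=x_{(2)}\ot x_{(1)}u .
\]
Their inverses send $x\ot u$ to $x_{(1)}\ot S(x_{(2)})u$ and to $x_{(2)}\ot S^{-1}(x_{(1)})u$ respectively.

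\begin{lemma}\label{lemma: crossing}
Suppose a strand with label $\alpha$ passes from left to right over $r$ strands. Apart from the permutation of the factors, its operator is
\[
R^\alpha=M\,(\id\ot\alpha)\,N^{-1}\in\End(A\ot W).
\]
If it passes over them from right to left, the operator is $(R^\alpha)^{-1}$.
\end{lemma}

\begin{proof}
Since $(\alpha(h_i))$ and $(\alpha(h^i))$ are again dual bases, one crossing acts by
\[
x\ot u\ \longmapsto\ \sum_i\alpha(h_i)\cdot x\ot\alpha(h^iu)=\sum_i h_i\cdot x\ot h^i\alpha(u).
\]
The last expression also describes $r$ consecutive crossings, with $u\in W$, because $\sum_{i,j}h_jh_i\ot h^i\ot h^j=\sum_ih_i\ot h^i_{(2)}\ot h^i_{(1)}$. By \eqref{eq: action} it equals $x_{(2)}\ot x_{(3)}\,\alpha\big(S^{-1}(x_{(1)})u\big)$, which is $R^\alpha(x\ot u)$. Negative crossings carry the inverse beads.
\end{proof}

\subsection{The two closures}
Let $K$ be the closure of an $n$-braid diagram of writhe $w$. We may close the last $n-1$ strands on the right, or the first $n-1$ strands on the left. Both give long knot diagrams of $K$ with writhe $w$. Let $B_R$ and $B_L$ be the operators of the braid for the labellings that $\rho$ induces on these two diagrams.

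\begin{lemma}\label{lemma: closures}
There are constant linear forms $f_R,f_L$ on $\End(A^{\ot n})$ such that
\[
\PH(K)=t^{(w-n+1)\ell/2}f_R(B_R)=t^{(w+n-1)\ell/2}f_L(B_L).
\]
\end{lemma}

\begin{proof}
Given a long knot diagram, let $T\in\End(A)$ be the composite of the actions of its beads in the order in which the knot meets them. By \eqref{eq: equivariance}, sliding a bead past $\varphi_\gamma$ does not change $T$. So $T(x)=Z\cdot\lambda(x)$ for some Hopf automorphism $\lambda$. As $\lambda(1)=1$, we get $\epsilon(Z)=\epsilon_A(T(1))$.

Closing a strand amounts to taking a partial trace, by the usual identity $\tr_2(\tau\circ(X\ot Y))=YX$. A closing arc on the right carries $t^{-\ell/2}\kappa$ on its cap, and one on the left carries $t^{\ell/2}\kappa^{-1}$ on its cup. Hence the two diagrams give, respectively,
\begin{align*}
T&=t^{-(n-1)\ell/2}\;\tr_{2,\dots,n}\big((\id\ot\kappa^{\ot(n-1)})\,B_R\big),\\
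T&=t^{(n-1)\ell/2}\;\tr_{1,\dots,n-1}\big(B_L\,((\kappa^{-1})^{\ot(n-1)}\ot\id)\big).
\end{align*}
Since $\kappa$ acts by a constant operator, the lemma follows from \eqref{eq: def}.
\end{proof}

\subsection{The trefoil}
As an illustration, let $H$ be the exterior algebra on one generator and let $\rho$ be trivial, so that $\ell=1$ and $\kappa=1$. Put $s=t^{-1}$. On the odd part of $A\ot A$, a positive crossing acts by the Burau matrix $\left(\begin{smallmatrix}1-s&s\\1&0\end{smallmatrix}\right)$. The forms $f_R$ and $f_L$ are one minus the second and the first diagonal entry respectively. For the braid with three positive crossings, Lemma \ref{lemma: closures} reads
\[
t-1+t^{-1}=t\,(1-s+s^2)=t^2\,(s-s^2+s^3).
\]
Knowing only that both brackets involve $1,s,s^2,s^3$, the right closure shows that all exponents of $t$ are at most $1$. The left closure shows that they are at least $-1$.

\section{Proof of Theorem \ref{Thm: main}}\label{sect: proof}

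\subsection{Braided Seifert surfaces}
We read braid words from bottom to top. In the positive generator $\sigma_i$, the left strand passes over the right one. For $i<j$, the \emph{band generator} is
\[
\sigma_{ij}=(\sigma_{j-1}^{-1}\cdots\sigma_{i+1}^{-1})\;\sigma_i\;(\sigma_{i+1}\cdots\sigma_{j-1}).
\]
In it, the strands in positions $i$ and $j$ cross once, in front of the strands between them.

A \emph{braided surface} consists of $n$ tall parallel disks, each with a vertical front edge in the page and extending behind it, and $k$ horizontal half-twisted bands at distinct heights. Each band joins the front edges of two disks and passes in front of the disks between them. The surface is oriented so that all front edges point upwards. Its boundary is the closure of an $n$-braid written as a word of length $k$ in the $\sigma_{ij}^{\pm1}$.

The following normal form is due to Rudolph (\cite{Rudolph1}; see \cite[\S1]{Rudolph2}). We include the argument for completeness.

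\begin{lemma}[Rudolph]\label{lemma: Rudolph}
Every Seifert surface $\Sigma$ of a knot is isotopic to a braided surface.
\end{lemma}

\begin{proof}
Present $\Sigma$ as a disk with bands attached along one edge. Place this disk on the far left, with that edge in front and pointing upwards. Draw the cores of the bands to its right using horizontal and vertical segments in general position. Turning crossings if necessary, we can arrange that horizontal segments always pass over vertical ones. Now replace each vertical segment by a disk and each horizontal segment by a half-twisted band. The resulting braided surface is again the first disk with bands attached along the same cores. Both surfaces are orientable, so corresponding bands differ only by full twists.

To correct these, put a small left-right symmetric bump in a horizontal segment. This replaces a half-twisted band of sign $e$ by three such bands and two new disks. Together the new disks contribute no twisting, because the reflection exchanging them reverses twisting. Giving the three bands the signs $e,\delta,\delta$ therefore adds a full twist of either sign $\delta$. Repeat as needed, and perturb the heights to be distinct.
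\end{proof}

\subsection{The operator of a band}
The diagram of $\sigma_{ij}$ has $2(j-i)-1$ crossings, and each involves $\theta^{\pm1}$. All but one of these occurrences cancel.

\begin{proposition}\label{prop: band}
For any labelling, the operator of $\sigma_{ij}^{\pm1}$ has the form $U\,\Theta^{\pm1}\,U'$. Here $U$ and $U'$ are invertible and constant, and $\Theta$ acts by $\theta$ on one tensor factor of $A^{\ot n}$ and by the identity on the others.
\end{proposition}

\begin{proof}
The operator of $\sigma_{ij}^{-1}$ is inverse to that of a suitably labelled $\sigma_{ij}$, so we need only treat $\sigma_{ij}$. Order the relevant factors as $A\ot A\ot W$. The first two belong to the strands entering at positions $i$ and $j$, whose labels there we call $\alpha$ and $\beta$. The third is $W=A^{\ot(j-i-1)}$ and belongs to the strands in between. Subscripts will indicate the factors on which a map acts.

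In $\sigma_{ij}$, the second strand moves left over $W$. Then the first strand moves right, over the second strand and over $W$. By Lemma \ref{lemma: crossing}, the operator is $R^\alpha_{13}R^\alpha_{12}(R^\beta_{23})^{-1}$, up to constant permutations of the factors. We use three identities:
\[
M_{12}N_{13}=N_{13}M_{12},\qquad N_{23}N_{12}=N_{12}N_{13}N_{23},\qquad \alpha_2\alpha_3N_{23}=N_{23}\alpha_2\alpha_3 .
\]
Both sides of the first send $x\ot y\ot u$ to $x_{(2)}\ot x_{(3)}y\ot x_{(1)}u$. Both sides of the second, the pentagon identity, send it to $x_{(3)}\ot x_{(2)}y_{(2)}\ot x_{(1)}y_{(1)}u$. The third holds because $\alpha$ is a Hopf automorphism. Applying them in this order, and commuting maps that act on disjoint factors, we find
\begin{align*}
R^\alpha_{13}R^\alpha_{12}(R^\beta_{23})^{-1}
&=M_{13}\,\alpha_3\,N_{13}^{-1}\cdot M_{12}\,\alpha_2\,N_{12}^{-1}\cdot N_{23}\,\beta_3^{-1}M_{23}^{-1}\\
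&=M_{13}M_{12}\,\alpha_2\alpha_3\cdot N_{13}^{-1}N_{12}^{-1}N_{23}\cdot\beta_3^{-1}M_{23}^{-1}\\
&=M_{13}M_{12}\,\alpha_2\alpha_3\cdot N_{23}N_{12}^{-1}\cdot\beta_3^{-1}M_{23}^{-1}\\
&=M_{13}M_{12}N_{23}\cdot\alpha_2\,(\alpha\beta^{-1})_3\cdot N_{12}^{-1}M_{23}^{-1}.
\end{align*}
Since $\alpha,\beta\in G\theta$, the automorphism $\alpha\beta^{-1}$ lies in $G$ and is constant. The only factor that is not constant is $\alpha_2$, and it is a constant map times $\theta_2$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm: main}}
Apply Lemma \ref{lemma: Rudolph} to a Seifert surface of genus $g=g(K)$. Suppose the braided surface has $n$ disks, $k_+$ positive bands and $k_-$ negative bands. Its Euler characteristic and the writhe of its boundary braid give
\[
2g=k_++k_--n+1,\qquad w=k_+-k_- .
\]
By Proposition \ref{prop: band} and \eqref{eq: theta}, the matrix entries of a positive band involve only monomials $t^J$ with $-\ell\leq J\leq0$. Those of a negative band involve only monomials with $0\leq J\leq\ell$. Hence the entries of $B_R$ and $B_L$ involve only monomials with
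\[
-k_+\ell\leq J\leq k_-\ell ,
\]
and the same is true of $f_R(B_R)$ and $f_L(B_L)$.

Now let $t^J$ be a monomial of $\PH(K)$. The two formulas of Lemma \ref{lemma: closures} give
\[
J\leq\frac{w-n+1}{2}\,\ell+k_-\ell=g\ell,
\qquad
J\geq\frac{w+n-1}{2}\,\ell-k_+\ell=-g\ell .
\]
Summing the coordinates and using Lemma \ref{lemma: top}, we obtain $\deg\,\PH(K)\leq2g\cdot d(H)$. \qed

\begin{remark}
It is observed in \cite{LNV} that the argument given there also bounds the degree of the element $Z$ itself. That statement is not part of Theorem \ref{Thm: main}, and we do not reprove it here.
\end{remark}

\end{document}
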